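\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\fD}{\mathfrak D}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\ce}{\mathcal E}
\newcommand{\cm}{\mathcal M}
\newcommand{\cs}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\ct}{\mathcal T}
\newcommand{\mr}{{\rm MR}}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\bf The exact range of maximal parabolic regularity\\
for non-autonomous operators with measurable coefficients}
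\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the pairs $(r,q)$ for which all divergence form operators with real symmetric coefficients, measurable in time and space and with given ellipticity bounds, have maximal parabolic $L^r(J;W^{-1,q})$-regularity on a $C^1$-domain. They form an explicit open set which is the same in every dimension $d\ge2$. We also find the exact interval of time exponents for non-autonomous forms, and for possibly non-symmetric coefficients with mixed boundary conditions on rough domains.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the equation
\[
u'(t)-\nabla\cdot\mu(t,\cdot)\nabla u(t)+u(t)=f(t),\qquad u(0)=0,
\]
on $J=(0,T)$. The real matrix $\mu$ is merely measurable in $(t,x)$, with ellipticity constant $c_\bullet$ and bound $c^\bullet>c_\bullet$. We ask for which $(r,q)$ every $f\in L^r(J;W^{-1,q}_\fD)$ gives a unique solution in $L^r(J;W^{1,q}_\fD)$, whatever $\mu$ is.

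Lions' theorem covers $r=q=2$, and Gr\"oger \cite{Gro} treated $r=q$ slightly above $2$. Disser, ter Elst and Rehberg \cite[Theorem~7.3]{DER} proved that some rectangle $\mathcal I_1\times\mathcal I_2$ around $(2,2)$ is admissible, under weak geometric assumptions. They also obtained an interval of exponents $r$ for abstract forms, and asked for bounds on it in terms of $c_\bullet$ and $c^\bullet$, see \cite[Theorem~4.2 and Remark~4.4]{DER}. Related results for systems are in \cite{ABES} and \cite{Mei}. Bechtel, Mooney and Veraar \cite{BMV} showed that for each $r\ne2$ there are complex coefficients for which $(r,2)$ fails. For $d=1$ and $r=q$, Dong and Li \cite{DL} recently proved solvability if $|q-2|<c\sqrt{c_\bullet/c^\bullet}$, with a small absolute constant $c$, and failure if $|1-2/q|=\sqrt{c_\bullet/c^\bullet}$. They left the exact endpoints open.

More is known for elliptic equations. The exact range of $q$ in the plane follows from Astala's theorem, see \cite{AIS} and \cite{AFS}. In higher dimensions it was reduced in \cite{IS} to a conjectured norm of a Beurling type transform. Iwaniec's conjecture on the Beurling transform has now been proved in \cite{Aga}, where an extension to higher dimensions is also reported. We do not use these results.

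Our main result, Theorem~\ref{t-main}, answers the parabolic question for symmetric coefficients. On a $C^1$-domain, with Dirichlet or Neumann conditions, the pair $(r,q)$ is admissible \emph{if and only if}
\begin{equation}\label{e-region}
\frac1{N^2}<r-1<N^2,\qquad \frac1N<q-1<N,\qquad \frac1{N^2}<(r-1)(q-1)<N^2,
\end{equation}
where
\begin{equation}\label{e-Ns}
N=\frac{\sqrt{c^\bullet}+\sqrt{c_\bullet}}{\sqrt{c^\bullet}-\sqrt{c_\bullet}} .
\end{equation}
For non-symmetric coefficients \eqref{e-region} is sufficient with
\begin{equation}\label{e-Ne}
N=\Big(\frac{c^\bullet+c_\bullet}{c^\bullet-c_\bullet}\Big)^{1/2},
\end{equation}
and its first two conditions are necessary. This decides all pairs except some with $r>q>2$ or $r<q<2$, which we leave open.

In the full generality of \cite[Theorem~7.3]{DER} we show that $\mathcal I_1$ can be any interval which is compactly contained in
\begin{equation}\label{e-r}
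\Big\{r:\Big|1-\frac2r\Big|<\frac{c_\bullet}{c^\bullet}\Big\},
\end{equation}
and that no $r$ outside \eqref{e-r} is admissible for any $q$. The set \eqref{e-r} is also the exact range for abstract forms. In the symmetric case $c_\bullet/c^\bullet$ is replaced by $2\sqrt{c_\bullet c^\bullet}/(c_\bullet+c^\bullet)$.

The positive results come from Lyapunov functionals. For forms we use the semigroup norm of the trace space. Egert, Giesselmann and Hoffmann \cite{EGH} used this functional to bound autonomous maximal regularity constants; we add a sharp bound for the direction of its gradient. For $q\neq2$ we use the distance from $u$ to a convex set of families of truncations. This combines two known ideas. A truncation defined by a variational inequality leaves the gradient unchanged where the constraint is inactive, as in the work of Ouyang, Spector and Stockdale \cite{OSS} on Riesz transforms. Moreover, gradient constraints give a sign condition of the kind used by Brezis and Stampacchia \cite{BS}. The counterexamples are laminates as in \cite{AFS}, with splittings in time as in \cite{DL}.

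The paper is arranged as follows. Section~\ref{S2} fixes the notation, and Section~\ref{S3} deals with forms. The central estimate is proved in Section~\ref{S4} on the torus. In Section~\ref{S5} we deduce the main theorems, and in Section~\ref{S6} we construct the examples which show that they are sharp.

\section{Preliminaries}\label{S2}

We use the notation of \cite{DER}. Let $\Omega\subset\R^d$ be bounded, open and non-empty, with $d\ge2$, and let $\fD\subset\partial\Omega$ be closed. The space $W^{1,q}_\fD$ is the closure in $W^{1,q}(\Omega)$ of the restrictions of test functions on $\R^d$ with support disjoint from $\fD$. Its antidual is $W^{-1,q'}_\fD$. For Banach spaces $D\hookrightarrow X$ put
\[
\mr^r_0(J;D,X)=\{u\in L^r(J;D)\cap W^{1,r}(J;X):u(0)=0\}.
\]
A family of operators $\cb(t)\colon D\to X$ has \emph{maximal $L^r(J;X)$-regularity} if $\partial_t+\cb(\cdot)$ is an isomorphism from this space onto $L^r(J;X)$. Adding a multiple of the identity to $\cb$ does not affect this property, since one can multiply $u$ by an exponential in $t$.

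We write $\langle\ca(\mu)u,v\rangle=\int\mu\nabla u\cdot\overline{\nabla v}$ and denote the norm of $L^r_tL^q_x$ by $\|\cdot\|_{r,q}$. All exponents $r,q$ lie in $(1,\infty)$.

\begin{defn}
Let $\cm$ be a bounded set of real $d\times d$ matrices. The pair $(r,q)$ is {\bf admissible} for $\cm$ if $\{\ca(\mu(t,\cdot))+I\}_{t\in J}$, with domain $W^{1,q}_\fD$, has maximal $L^r(J;W^{-1,q}_\fD)$-regularity for every measurable $\mu\colon J\times\Omega\to\cm$.
\end{defn}

For $N>1$ let $\cR_N$ be the set of pairs satisfying \eqref{e-region}. It is invariant under $(r,q)\mapsto(r',q')$. Put $\kappa_N=(N^2-1)/(N^2+1)$. The first condition in \eqref{e-region} then reads $|1-2/r|<\kappa_N$. Define
\begin{align*}
\cm_N&=\{\mu\in\R^{d\times d}: N|\mu z-z|\le|\mu z+z|\text{ for all }z\in\R^d\},\\
\cs_N&=\{\mu\in\R^{d\times d}:\mu=\mu^T,\ \tfrac{N-1}{N+1}I\le\mu\le\tfrac{N+1}{N-1}I\},\\
\ce_N&=\{\mu\in\R^{d\times d}:\|\mu\|\le1,\ \mu z\cdot z\ge\kappa_N|z|^2\text{ for all }z\in\R^d\}.
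\end{align*}
A linear change of time turns the coefficients of \cite{DER} into those with values in $\ce_N$, with $N$ as in \eqref{e-Ne}. It turns the symmetric ones into those with values in $\cs_N$, with $N$ as in \eqref{e-Ns}.

For $\xi,\zeta\in\R^d$ the inequality $N|\zeta-\xi|\le|\zeta+\xi|$ is equivalent to each of
\begin{equation}\label{e-cone}
|\zeta|^2+|\xi|^2\le2\kappa_N^{-1}\zeta\cdot\xi
\qquad\text{and}\qquad
|\zeta-\kappa_N^{-1}\xi|\le(\kappa_N^{-2}-1)^{1/2}|\xi| .
\end{equation}
So $\cm_N$ is a ball in the operator norm with centre $\kappa_N^{-1}I$. It contains $\ce_N$, and $\cs_N$ is the set of its symmetric elements. It lies in the interior of $\cm_{N_1}$ if $1<N_1<N$. All three classes are compact, convex and closed under transposition, and they contain $I$.

\begin{lem}\label{l-matrix}
If $N|\zeta-\xi|\le|\zeta+\xi|$, then $\zeta\in\cs_N\xi$. If in addition $|\zeta|=|\xi|$, then $\zeta\in\ce_N\xi$.
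\end{lem}
\begin{proof}
Use \eqref{e-cone}. For $\cs_N$ take $\kappa_N^{-1}I$ plus a multiple of a reflection. For $\ce_N$ take the rotation from $\xi$ to $\zeta$ in a plane containing both.
\end{proof}

\begin{lem}\label{l-dual}
Put $\tilde\mu(t,x)=\mu(T-t,x)^T$. Suppose that for all $g$ in a dense subspace of $L^{r'}(J;W^{-1,q'}_\fD)$ the equation $v'+\ca(\tilde\mu)v=g$ has a solution $v\in\mr^{r'}_0(J;W^{1,q'}_\fD,W^{-1,q'}_\fD)$ with $\|v\|_{L^{r'}(J;W^{1,q'}_\fD)}\le C\|g\|$. Then
\[
\|u\|_{L^r(J;W^{1,q}_\fD)}\le C\|u'+\ca(\mu)u\|_{L^r(J;W^{-1,q}_\fD)}
\]
for all $u\in\mr^r_0(J;W^{1,q}_\fD,W^{-1,q}_\fD)$.
\end{lem}
\begin{proof}
The integrals $\int_J\langle u'+\ca(\mu)u,v(T-\cdot)\rangle$ and $\int_J\langle v'+\ca(\tilde\mu)v,u(T-\cdot)\rangle$ are complex conjugates. This is an integration by parts if $u$ and $v$ are $C^1$ in time, and it follows in general by density. Now take the supremum over $g$.
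\end{proof}

The same argument applies to abstract forms and on the torus.

\section{The time exponent for non-autonomous forms}\label{S3}

Let $V\hookrightarrow H$ be densely embedded Hilbert spaces and let $\mathcal J\colon V\to V^*$ be the duality map. We start with an inequality in which no equation appears.

\begin{lem}\label{l-angle}
Let $r>2$ and $u\in\mr^r_0(J;V,V^*)$. Then
\[
-\RRe\int_J\|u\|_V^{r-2}\langle u',u\rangle\,dt\le\Big(1-\frac2r\Big)\int_J\|u'\|_{V^*}\|u\|_V^{r-1}\,dt .
\]
\end{lem}
\begin{proof}
The part $\Lambda$ of $\mathcal J$ in $V$ is self-adjoint and has a positive lower bound. For $v\in V$ put $x(s)=\|e^{-s\Lambda}v\|_V^2$ and
\[
\Psi(v)=\frac2r\int_0^\infty x(s)^{r/2}ds,\qquad
g(\lambda)=\int_0^\infty x(s)^{r/2-1}\,2\lambda e^{-2s\lambda}ds,\qquad G(v)=g(\Lambda)v .
\]
Then $\Psi$ is $C^1$ on $V$, and its derivative at $v$ in the direction $z$ is $\RRe(z,\Lambda^{-1}G(v))_V=\RRe(z,G(v))_H$.

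Let $\nu$ be the spectral measure of $v$ and put $a=2(r-1)/r$. Since $2\lambda e^{-2s\lambda}ds$ is a probability measure and $\int2\lambda e^{-2s\lambda}d\nu(\lambda)=-x'(s)$, Jensen's inequality gives
\begin{align*}
\big\|aG(v)-\|v\|_V^{r-2}v\big\|_V^2
&\le\int_0^\infty\big(a\,x(s)^{r/2-1}-x(0)^{r/2-1}\big)^2(-x'(s))\,ds\\
&=\|v\|_V^{2r-2}\int_0^1(ay^{r/2-1}-1)^2dy=\Big(1-\frac2r\Big)^2\|v\|_V^{2r-2}.
\end{align*}
By density we may assume $u\in C^1(\overline J;V)$. Then $\RRe\int_J\langle u',G(u)\rangle=\Psi(u(T))\ge0$. So the left side in the lemma is at most $\RRe\int_J\langle u',aG(u)-\|u\|_V^{r-2}u\rangle$, and the claim follows.
\end{proof}

Let $(\mathfrak s_t)_{t\in J}$ be a measurable family of sesquilinear forms on $V$ with bound $c^\bullet$ and with $\RRe\mathfrak s_t[v,v]\ge c_\bullet\|v\|_V^2$. Let $\cb(t)$ and $\cb(t)^*$ be the operators of $\mathfrak s_t$ and of the adjoint form. Let $\kappa\in(0,1]$ satisfy
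\begin{equation}\label{e-kappa}
\RRe\mathfrak s_t[v,v]\ge\kappa\|v\|_V\max\big(\|\cb(t)v\|_{V^*},\|\cb(t)^*v\|_{V^*}\big)
\end{equation}
for all $t$ and $v$. One can always take $\kappa=c_\bullet/c^\bullet$. For symmetric forms the spectral theorem gives $\|\cb(t)v\|_{V^*}^2+c_\bullet c^\bullet\|v\|_V^2\le(c_\bullet+c^\bullet)\mathfrak s_t[v,v]$, so one can take $\kappa=2\sqrt{c_\bullet c^\bullet}/(c_\bullet+c^\bullet)$.

\begin{thm}\label{t-forms}
If $\gamma:=|1-2/r|<\kappa$, then $\{\cb(t)\}_{t\in J}$ has maximal $L^r(J;V^*)$-regularity, and the solution of $u'+\cb u=f$ satisfies
\[
\|u\|_{L^r(J;V)}\le\frac{1+\gamma}{c_\bullet(1-\gamma/\kappa)}\,\|f\|_{L^r(J;V^*)} .
\]
\end{thm}
\begin{proof}
The case $r=2$ is Lions' theorem. Let $r>2$ and insert $-u'=\cb u-f$ in Lemma~\ref{l-angle}. With \eqref{e-kappa} this gives
\[
\Big(1-\frac\gamma\kappa\Big)\int_J\|u\|_V^{r-2}\RRe\mathfrak s_t[u,u]\,dt\le(1+\gamma)\int_J\|f\|_{V^*}\|u\|_V^{r-1}dt ,
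\]
so the estimate holds a priori. Convex combinations of $\cb(\cdot)$ and $c_\bullet\mathcal J$ satisfy the same hypotheses, and $c_\bullet\mathcal J$ has maximal regularity by \cite{DeS}. The method of continuity completes the proof. For $r<2$ the a priori estimate follows as in Lemma~\ref{l-dual}, and one concludes in the same way.
\end{proof}

\section{A Lyapunov functional on the torus}\label{S4}

In this section all functions are real and are defined on $\T=\R^d/\mathbb Z^d$. The first lemma supplies the locality and the sign condition mentioned in the introduction.

\begin{lem}\label{l-resolvent}
Let $\Phi\colon\R^d\to\R$ be smooth, radial and convex, with bounded Hessian, and suppose that it vanishes near $0$. Let $f,v\in W^{1,2}(\T)$ satisfy $v-\dv n=f$, where $n=\Phi'(\nabla v)$. Put $A=\{n\ne0\}$. Then $\nabla f=\nabla v$ a.e.\ outside $A$, and
\[
\int_A\frac{\nabla v}{|\nabla v|}\cdot\nabla(f-v)\ge0 .
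\]
\end{lem}
\begin{proof}
Put $\Phi_\varepsilon(z)=\Phi(z)+\frac\varepsilon2|z|^2$ and solve $v_\varepsilon-\dv n_\varepsilon=f$, where $n_\varepsilon=\Phi_\varepsilon'(\nabla v_\varepsilon)$. Difference quotients show that $v_\varepsilon\in W^{2,2}$. Vector fields $a,b\in W^{1,2}$ satisfy $\int\dv a\,\dv b=\int\tr(\nabla a\,\nabla b)$. Hence, for every smooth convex $\psi$ with bounded Hessian,
\begin{equation}\label{e-trace}
\int\psi'(\nabla v_\varepsilon)\cdot\nabla(f-v_\varepsilon)=\int\tr\big(\psi''\,\nabla^2v_\varepsilon\,\Phi_\varepsilon''\,\nabla^2v_\varepsilon\big)\ge0 .
\end{equation}
The choice $\psi(z)=|z|^2/2$ gives $\|\nabla v_\varepsilon\|_2\le\|\nabla f\|_2$ and $\|\nabla n_\varepsilon\|_2^2\le\|\Phi''_\varepsilon\|_\infty\|\nabla f\|_2^2$. Subtracting the equations for $v_\varepsilon$ and $v$ gives
\[
\|v_\varepsilon-v\|_2^2+\int(\Phi'(\nabla v_\varepsilon)-n)\cdot\nabla(v_\varepsilon-v)=O(\varepsilon).
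\]
Moreover, $|\Phi'(y)-\Phi'(z)|^2\le\|\Phi''\|_\infty(\Phi'(y)-\Phi'(z))\cdot(y-z)$. So $\Phi'(\nabla v_\varepsilon)\to n$ strongly and $\nabla v_\varepsilon\to\nabla v$ weakly in $L^2$, and $n\in W^{1,2}$.

The gradient of a Sobolev function vanishes a.e.\ on its zero set. Applying this first to $n$ and then to $f-v=-\dv n$ proves the first claim. For the second, note that $\Phi'/(\eta+|\Phi'|^2)^{1/2}$ is the gradient of a radial convex function with bounded Hessian if $\eta>0$. Use it as $\psi'$ in \eqref{e-trace}, let $\varepsilon\to0$, and then let $\eta\to0$.
\end{proof}

We measure the failure of \eqref{e-cone} by
\[
\omega(\xi,\sigma)=\big(N|\sigma-\xi|-|\sigma+\xi|\big)_+ .
\]

\begin{prop}\label{p-lyap}
Let $r>q>2$ and $(r-1)(q-1)<N^2$. There is a constant $C=C(r,q,N)$ with the following property. For every $L>0$ there is a $C^1$-function $\Psi\colon L^2(\T)\to[0,\infty)$ with $\Psi(0)=0$ such that, whenever $\|\nabla u\|_\infty\le L$, the $L^2$-gradient $\Psi'(u)$ belongs to $W^{1,\infty}(\T)$ and
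\[
\int\sigma\cdot\nabla\Psi'(u)\ge C^{-1}\|\nabla u\|_q^r-C\|\omega(\nabla u,\sigma)\|_q^r-C
\]
for all $\sigma\in L^q(\T;\R^d)$.
\end{prop}
\begin{proof}
Put $K=\sqrt{(r-1)(q-1)}$ and
\[
\alpha=\frac{q-1}{q-2},\qquad s=2\alpha-1=\frac q{q-2},\qquad\beta=\frac{K^2-1}{r-q}.
\]
Direct computation gives
\begin{equation}\label{e-exps}
1+\beta=\frac{q(r-2)}{r-q}>q,\qquad\alpha-\Big(1+\frac1\beta\Big)\frac\alpha q=\frac{K^2}{K^2-1}.
\end{equation}
We use a parameter $\theta\in(1,2)$, which will be fixed in Step 4. Constants $C$ may depend on $r,q,N,\theta$, but not on $L$, $u$ or $\sigma$. Terms $o(1)$ depend only on $r,q,\theta$ and tend to $0$ as $\theta\downarrow1$.

\medskip\noindent\emph{Step 1: the functional.}
Let $w_0=0$ and $w_j=\theta^{j-1}$ for $j\ge1$. For a sequence $a$ write
\[
D_ja=\frac{a_{j+1}-a_j}{w_{j+1}-w_j},\qquad D^2_ja=D_ja-D_{j-1}a .
\]
Put $p_j=w_j^\alpha$ and $m_j=D_j^2p>0$. For $j\ge2$ one has $m_jp_j=\frac{\theta^\alpha-1}{\theta-1}(1-\theta^{1-\alpha})w_j^s$. Since $(\alpha-1)/s=1/q$, it follows that
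\begin{equation}\label{e-sum}
C^{-1}w_k^s\le m_kp_k\le\sum_{j=1}^km_jp_j\le\Big(\frac\alpha q+o(1)\Big)w_k^s+C\qquad(k\ge1).
\end{equation}

Fix a smooth convex $\phi$ with $\phi=0$ on $(-\infty,1]$, $\phi'>0$ on $(1,\infty)$ and $\phi'=1$ on $[\theta,\infty)$. For $\ell>0$ and $H=(H_1,\dots,H_M)\in W^{1,2}(\T)^M$ let
\[
h(\ell)=h(\ell,H)=\sum_{j=1}^Mm_j\,\ell p_j\int\phi\Big(\frac{|\nabla H_j|}{\ell p_j}\Big).
\]
If $|\nabla H_j|\le Lw_j$ for all $j$, only indices with $\ell w_j^{\alpha-1}<L$ contribute. Then $h(\ell)\le CL^q\ell^{1-q}$, whatever $M$ is. As $\beta>q-1$, we can fix a negative power $\ell_*$ of $\theta$ at which this bound is strictly less than $\ell_*^{-\beta}$. We then fix $M$ with $\ell_*w_M^{\alpha-1}\ge L$. The numbers $1,\theta^{-1},\dots,\ell_*$ will be called \emph{levels}.

Let $\mathcal K$ be the set of all $H$ such that
\begin{equation}\label{e-constr}
h(\ell,H)\le\ell^{-\beta}\ \text{ for every level }\ell,\qquad\sum_{j=1}^M\|\nabla H_j\|_2^2\le1+L^2\sum_{j=1}^Mw_j^2 .
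\end{equation}
It is closed and convex in $L^2(\T)^M$ and contains $0$. We put $H_0=0$ and give $L^2(\T)^M$ the Hilbert norm whose square is $\sum_{j=0}^{M-1}(w_{j+1}-w_j)\|D_jH\|_2^2$. Define
\[
\Psi(u)=\tfrac12\dist\big((w_ju)_{j=1}^M,\mathcal K\big)^2 .
\]
Then $\Psi$ is $C^1$ and $\Psi'(u)=w_Mu-H_M$, where $H$ is the nearest point of $\mathcal K$. From now on $\|\nabla u\|_\infty\le L$ and $H$ is this point. We set $H_j=H_M+(w_j-w_M)u$ for $j>M$, and write
\[
\xi=\nabla u,\qquad P_j=\nabla H_j,\qquad G=\nabla\Psi'(u).
\]

\medskip\noindent\emph{Step 2: the Euler--Lagrange equations.}
All constraints are strict at $0$. So there are multipliers $\lambda_\ell,\lambda\ge0$, which vanish for constraints that are strict at $H$, such that
\begin{equation}\label{e-EL}
D^2_jH+\dv\big(\Phi_j'(P_j)+\lambda P_j\big)=0,\qquad
\Phi_j(z)=\sum_\ell\lambda_\ell\,m_j\,\ell p_j\,\phi\Big(\frac{|z|}{\ell p_j}\Big)
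\end{equation}
for $1\le j\le M$.

Let $y\in\R^d$ and $z_j=H_j(\cdot+y)-H_j-L|y|w_j$. Then $z_0=0$ and $D_Mz\le0$. Subtract \eqref{e-EL} from its translate, test with $z_j^+$ and sum over $j$. By monotonicity of $\Phi_j'$,
\[
\sum_{j=0}^{M-1}\int D_jz\,(z^+_{j+1}-z^+_j)+\int(-D_Mz)\,z_M^+\le0 .
\]
All integrands are non-negative, so $z_j^+=0$ for all $j$. Hence $|P_j|\le Lw_j$ for all $j$. In particular $G$ is bounded and $\lambda=\lambda_{\ell_*}=0$.

From now on $\ell$ is the smallest level with $\lambda_\ell>0$, or $\ell=1$ if there is none. Put
\[
A_j=\{|P_j|>\ell p_j\},\qquad e_j=P_j/|P_j|\ \text{ on }A_j .
\]
The set $A_j$ is null for $j\ge M$. We claim that
\begin{equation}\label{e-kato}
D_j^2P=0\ \text{ a.e.\ outside }A_j,\qquad\int_{A_j}e_j\cdot D_j^2P\ge0\qquad(j\ge1).
\end{equation}
This is trivial if $j>M$ or if all multipliers vanish. Otherwise $A_j=\{\Phi_j'(P_j)\neq0\}$, and Lemma~\ref{l-resolvent} applies with $v=H_j$ and $f=H_j+D_j^2H$.

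\medskip\noindent\emph{Step 3: a weight.}
Let $\tau(x)$ be the largest $j$ with $x\in A_j$, or $0$ if there is none. Put $w=w_\tau$ and $W=\int w^s$. By \eqref{e-kato} and $D_MP=\xi$ we have $D_jP=\xi$ for all $j\ge\tau$. Therefore
\begin{equation}\label{e-G}
G=w\xi-P_\tau .
\end{equation}
Take $j=\tau+1$ and choose $k$ with $2w_j\le w_k\le4w_j$. Then $w_j|\xi|\le|P_j|+|P_k|\le2\ell(4w_j)^\alpha$, and so
\begin{equation}\label{e-xi}
|\xi|\le C_q\,\ell\max(w,1)^{\alpha-1},
\end{equation}
where $C_q$ depends only on $q$. If $\tau\ge1$, then $|P_\tau|\le\ell p_{\tau+1}+(\theta-1)w|\xi|$. Hence
\begin{equation}\label{e-P}
\ell w^\alpha\le|P_\tau|\le(1+o(1))\,\ell w^\alpha ,
\end{equation}
which is also true if $\tau=0$.

Put $Z=\sum_jm_jp_j|A_j|$. By \eqref{e-sum},
\begin{equation}\label{e-Z}
C^{-1}W\le Z\le CW,\qquad Z\le(\alpha/q+o(1))W+C .
\end{equation}
Since $\ell>\ell_*$, also $\ell/\theta$ is a level, and $\phi(\theta)\ell Z\le\theta h(\ell/\theta)\le C\ell^{-\beta}$. Thus
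\begin{equation}\label{e-Wup}
W\le C\ell^{-1-\beta}.
\end{equation}

Suppose that $\ell<1$. Then $h(\ell)=\ell^{-\beta}$ and $h(\theta\ell)\le\theta^{-\beta}h(\ell)$. The function $h$ is convex. Since $t\phi'(t)-\phi(t)$ vanishes for $t\le1$ and is at most $\theta$, we have $h'(\ell)\ge-\theta Z$. So $(1-\theta^{-\beta})h(\ell)\le\theta(\theta-1)\ell Z$, that is,
\begin{equation}\label{e-tangent}
\ell^{-\beta}=h(\ell)\le(1/\beta+o(1))\,\ell Z\qquad\text{if }\ell<1 .
\end{equation}

\medskip\noindent\emph{Step 4: a lower bound for $\int P_\tau\cdot\xi$.}
Fix $x$ with $\tau(x)\ge1$ and let $R_j=(|P_j|-\ell p_j)_+$. If $x\notin A_j$, then $D^2_jR\ge0$. If $x\in A_j$, then $R_i\ge e_j\cdot P_i-\ell p_i$ for all $i$, with equality for $i=j$. In that case
\[
D_j^2R\ge e_j\cdot D_j^2P-\ell m_j .
\]
At the last index there is a gain. Since $R_j=0$ for $j>\tau$,
\begin{align*}
\sum_{j\ge\tau}p_jD_j^2R\ge-p_\tau D_{\tau-1}R
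&\ge-p_\tau\big(e_\tau\cdot D_{\tau-1}P-\ell D_{\tau-1}p\big)\\
&=p_\tau\big(e_\tau\cdot D^2_\tau P-\ell m_\tau\big)+p_\tau\big(\ell D_\tau p-e_\tau\cdot\xi\big).
\end{align*}
Moreover, $D_\tau p\ge\alpha w^{\alpha-1}$. Summation by parts, with $p_0=R_0=0$, now gives
\[
\sum_{j\ge1}m_jR_j=\sum_{j\ge1}p_jD_j^2R\ge\sum_{j:\,x\in A_j}p_j\big(e_j\cdot D_j^2P-\ell m_j\big)+\alpha\ell w^s-w^\alpha e_\tau\cdot\xi .
\]
Integrate this, and use \eqref{e-kato} and $t\le\phi(t)+\theta$. The result is
\[
\int_{\{\tau\ge1\}}w^\alpha e_\tau\cdot\xi\ge\alpha\ell W-\sum_jm_j\int_{A_j}|P_j|\ge\alpha\ell W-h(\ell)-\theta\ell Z .
\]
By \eqref{e-xi} and \eqref{e-P} we have $P_\tau\cdot\xi\ge\ell w^\alpha e_\tau\cdot\xi-o(1)\ell^2w^s$ on $\{\tau\ge1\}$. If $\ell<1$, then \eqref{e-tangent}, \eqref{e-Z} and \eqref{e-exps} yield
\[
\int P_\tau\cdot\xi\ge\Big(\frac{K^2}{K^2-1}-o(1)\Big)\ell^2W-C .
\]
If $\ell=1$ the same inequality holds, because then $W$ and $\int|P_\tau||\xi|$ are bounded by \eqref{e-Wup}, \eqref{e-xi} and \eqref{e-P}.

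Choose $K_1\in(K,N)$ and put $Q=\int_{\{w>0\}}|P_\tau|^2/w$. By \eqref{e-P} we have $\ell^2W\le Q\le(1+o(1))\ell^2W$. So we can fix $\theta=\theta(r,q,N)$ such that
\begin{equation}\label{e-key}
\int P_\tau\cdot\xi\ge\frac{K_1^2}{K_1^2-1}\,Q-C .
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
Let $E=\int w|\xi|^2$. The left side of \eqref{e-key} is at most $(QE)^{1/2}$, so $\ell^2W\le C(1+E)$. Put $\Theta=\ell^{-(q-2)/(r-q)}$. Then $\Theta^r=\ell^{1-\beta}\le C(1+E)$. This follows from \eqref{e-tangent} and \eqref{e-Z} if $\ell<1$, and it is trivial if $\ell=1$. On the other hand, \eqref{e-xi} and \eqref{e-Wup} give $\|\xi\|_q\le C\Theta$ and $\|w\|_s\le C\Theta^{r-2}$. Hence
\begin{equation}\label{e-norms}
\|\xi\|_q^r\le C(1+E),\qquad\|w\|_s\le C(1+E)^{1-2/r}.
\end{equation}

By \eqref{e-G},
\[
G\cdot\sigma=\tfrac14w\big(|\sigma+\xi|^2-|\sigma-\xi|^2\big)-P_\tau\cdot(\sigma+\xi)+P_\tau\cdot\xi .
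\]
Integrate, insert \eqref{e-key} and complete the square in $P_\tau$. This gives
\[
4\int G\cdot\sigma\ge\int w\big(K_1^{-2}|\sigma+\xi|^2-|\sigma-\xi|^2\big)-C\ge C^{-1}E-C\int w\,\omega(\xi,\sigma)^2-C ,
\]
where the second inequality uses $K_1<N$ and $N|\sigma-\xi|\le|\sigma+\xi|+\omega$. Finally, $\int w\omega^2\le\|w\|_s\|\omega\|_q^2$. The proposition follows from \eqref{e-norms} and Young's inequality.
\end{proof}

\begin{thm}\label{t-apriori}
Let $r>q>2$ and $(r-1)(q-1)<N^2$. If $\nabla u,\sigma\in L^r(J;L^q(\T))$, $\partial_tu=\dv\sigma$ and $u(0)=0$, then
\[
\|\nabla u\|_{r,q}\le C(r,q,N)\,\|\omega(\nabla u,\sigma)\|_{r,q}.
\]
\end{thm}
\begin{proof}
Both sides converge under mollification in $x$. So we may assume that $u\in W^{1,r}(J;C^1(\T))$. Apply Proposition~\ref{p-lyap} with $L\ge\sup_t\|\nabla u(t)\|_\infty$. Since
\[
\int_J\int\sigma\cdot\nabla\Psi'(u)=-\Psi(u(T))\le0,
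\]
we obtain $\|\nabla u\|_{r,q}^r\le C\|\omega\|_{r,q}^r+CT$. Now replace $(u,\sigma)$ by $(au,a\sigma)$ and let $a\to\infty$.
\end{proof}

\section{Maximal parabolic regularity for measurable coefficients}\label{S5}

We first fill out $\cR_N$ on the torus. For this we need the following real-variable lemma, which is a special case of \cite[Theorem~3.1]{AM}; see also \cite{Shen}. Here $\mathsf M$ is the Hardy--Littlewood maximal operator and $\langle\cdot\rangle_U$ is the mean over $U$.

\begin{lem}\label{l-shen}
Let $1<p<p_1<\infty$, and let $\varphi\in L^1(\R)$ and $\psi\in L^p(\R)$ be non-negative. Suppose that on each bounded interval $U$ one has $\varphi\le\varphi_1+\varphi_2$, with $\varphi_1,\varphi_2\ge0$ depending on $U$ and
\[
\langle\varphi_1\rangle_U\le a\inf_U\mathsf M\psi,\qquad\langle\varphi_2^{p_1}\rangle_U^{1/p_1}\le a\inf_U(\mathsf M\varphi+\mathsf M\psi).
\]
Then $\|\varphi\|_p\le C(a,p,p_1)\|\psi\|_p$.
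\end{lem}

Let $\mu\colon\R\times\T\to\cm_N$ be measurable. For bounded $F$ with compact support put $\ct_\mu F=\nabla u$, where $u$ is the Lions solution of $\partial_tu-\dv(\mu\nabla u)=\dv F$ which vanishes for $t$ near $-\infty$.

\begin{prop}\label{p-torus}
If $(r,q)\in\cR_N$, then $\|\ct_\mu F\|_{r,q}\le C\|F\|_{r,q}$, with $C$ independent of $\mu$ and $F$.
\end{prop}
\begin{proof}
Let $\mathcal G$ be the set of pairs for which such a bound holds. Convexity will refer to the coordinates $(1/r,1/q)$. The set $\mathcal G$ is convex by interpolation. It is invariant under $(r,q)\mapsto(r',q')$, since after time reversal the adjoint of $\ct_\mu$ is an operator of the same kind.

\medskip\noindent\emph{Step 1: $r>q>2$ and $(r-1)(q-1)<N^2$.}
We have $\omega(\xi,\mu\xi+F)\le(N+1)|F|$. So Theorem~\ref{t-apriori} gives an a priori estimate on bounded time intervals, uniform in $\mu$ and in the interval. The heat equation has maximal regularity. The method of continuity, applied to $(1-\lambda)I+\lambda\mu$ on functions of mean zero, gives a solution which obeys this estimate. It is the Lions solution because $r,q>2$. Hence $(r,q)\in\mathcal G$.

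It follows that $(2,2)$ is an interior point of $\mathcal G$, and that $(1+N,1+N)$, $(1+N^2,2)$ and their duals lie in its closure. By convexity,
\begin{equation}\label{e-axes}
(q,q)\in\mathcal G\ \text{ if }N^{-1}<q-1<N,\qquad(r,2)\in\mathcal G\ \text{ if }N^{-2}<r-1<N^2 .
\end{equation}

\medskip\noindent\emph{Step 2: $1+N^{-1}<q<2<r<1+N^2$.}
Choose $r_1\in(r,1+N^2)$ and write $Q_a=(-a^2,0)\times B(0,a)$. We claim that every weak solution $v$ of the homogeneous equation in $Q_4$ satisfies
\begin{equation}\label{e-local}
\|1_{Q_1}\nabla v\|_{r_1,2}\le C\|\nabla v\|_{L^q(Q_4)} .
\end{equation}
Normalize so that $\|\nabla v\|_{L^q(Q_4)}=1$. By the equation, a smoothly weighted spatial mean of $v$ has oscillation at most $C$ in time. After subtracting a constant, the Poincar\'e inequality therefore gives $\|v\|_{L^q(Q_4)}\le C$. Moser's local bound and the Caccioppoli inequality \cite[Chapter~VI]{Lie} then give $|v|\le C$ on $Q_3$ and $\|\nabla v\|_{L^2(Q_2)}\le C$.

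Let $\chi$ be a cut-off which equals $1$ on $Q_1$ and vanishes near the parabolic boundary of $Q_2$. We regard $\chi v$ as a function on a torus of side $8$, where \eqref{e-axes} holds by scaling. Solve $\partial_ty-\Delta y=v\,\partial_t\chi-\mu\nabla v\cdot\nabla\chi$ with $y(-4)=0$. The right side is bounded in $L^2_{t,x}$, so $\|\nabla y\|_{\infty,2}\le C$. The function $\chi v-y$ solves the equation with coefficient $\mu$ and $F=(\mu-I)\nabla y-v\mu\nabla\chi$, and $\|F\|_{\infty,2}\le C$. Since $(r_1,2)\in\mathcal G$, this proves \eqref{e-local}.

Now let $U=(t_0-\rho^2,t_0)$ and $U^*=(t_0-16\rho^2,t_0)$, with $\rho>0$. Given $F$, put $\nabla v=\ct_\mu(F-1_{U^*}F)$ and extend $v$ periodically to $\R^d$. Scaling \eqref{e-local} and H\"older's inequality give
\[
\Big\langle\langle|\nabla v|^q\rangle_{B(x,\rho)}^{r_1/q}\Big\rangle_U^{q/r_1}\le C\langle|\nabla v|^q\rangle_{U^*\times B(x,4\rho)}
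\]
for all $x$. Integrate over $x\in\T$. By Minkowski's inequality,
\[
\big\langle\|\nabla v\|_q^{r_1}\big\rangle_U^{q/r_1}\le C\big\langle\|\nabla v\|_q^q\big\rangle_{U^*}.
\]
As $(q,q)\in\mathcal G$, the hypotheses of Lemma~\ref{l-shen} hold with $p=r/q$, $p_1=r_1/q$ and
\[
\varphi=\|\ct_\mu F\|_q^q,\quad\psi=\|F\|_q^q,\quad\varphi_1=2^q\|\ct_\mu(1_{U^*}F)\|_q^q,\quad\varphi_2=2^q\|\nabla v\|_q^q .
\]
So $(r,q)\in\mathcal G$.

\medskip\noindent\emph{Step 3: the remaining pairs.}
The part of $\cR_N$ where $q\le2$ and $r\ge q$ lies in the quadrilateral with vertices $(2,2)$, $(1+N^2,2)$, $(1+N^2,1+N^{-1})$ and $(1+N^{-1},1+N^{-1})$. All four are in the closure of $\mathcal G$. This part, the region of Step 1 and their duals cover $\cR_N$. So the open set $\cR_N$ lies in the closure of the convex set $\mathcal G$, and hence in $\mathcal G$.
\end{proof}

We come to the main theorem. The necessity statements in it and in the next theorem are proved in Section~\ref{S6}.

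\begin{thm}\label{t-main}
Let $\Omega$ be a bounded $C^1$-domain, let $\fD=\partial\Omega$ or $\fD=\emptyset$, and let $N>1$.
\begin{itemize}
\item[\rm(a)] The set of admissible pairs for $\cs_N$ is exactly $\cR_N$. The same holds for $\cm_N$.
\item[\rm(b)] Every pair in $\cR_N$ is admissible for $\ce_N$, and every admissible pair for $\ce_N$ satisfies the first two conditions in \eqref{e-region}.
\end{itemize}
\end{thm}
\begin{proof}
In view of Theorem~\ref{t-sharp}, it suffices to show that each $(r,q)\in\cR_N$ is admissible for $\cm_N$. We may work with real functions. Choose $N_1\in(1,N)$ with $(r,q)\in\cR_{N_1}$.

First let $z\in\mr_0^r(J;W^{1,q}(\T),W^{-1,q}(\T))$ solve $\partial_tz-\dv(\mu\nabla z)=\dv F+g$, where $\mu$ has values in $\cm_{N_1}$. Then
\begin{equation}\label{e-torus}
\|\nabla z\|_{r,q}\le C\big(\|F\|_{r,q}+T^{1/2}\|g\|_{r,q}\big).
\end{equation}
For $g=0$ this follows from Proposition~\ref{p-torus} for $(r',q')$, as in Lemma~\ref{l-dual}. In general subtract the solution of $\partial_ty-\Delta y=g$, $y(0)=0$. It satisfies $\|\nabla y\|_{r,q}\le CT^{1/2}\|g\|_{r,q}$, because $\|\nabla e^{t\Delta}\|_{L^q\to L^q}\le Ct^{-1/2}$.

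Now let $T\le1$, let $\mu\colon J\times\Omega\to\cm_N$, and let $u\in\mr^r_0(J;W^{1,q}_\fD,W^{-1,q}_\fD)$. Put $f=u'+\ca(\mu)u$ and write $\langle f,v\rangle=\int f_0v-F_0\cdot\nabla v$, with $\|f_0\|_{r,q}+\|F_0\|_{r,q}\le C\|f\|$. Take a finite smooth partition of unity on $\overline\Omega$ with small supports. For each member $\chi$, the function $\chi u$ solves the same equation with $(f_0,F_0)$ replaced by
\[
g=\chi f_0-(F_0+\mu\nabla u)\cdot\nabla\chi,\qquad F=\chi F_0-u\,\mu\nabla\chi .
\]
If the support of $\chi$ meets $\partial\Omega$, rotate and flatten the boundary by a map $(x',x_d)\mapsto(x',x_d-b(x'))$. This map preserves measure. Since $\partial\Omega$ is $C^1$, we can arrange that $\|\nabla b\|_\infty$ is so small that the new coefficients lie in $\cm_{N_1}$. Then reflect $\chi u$, oddly if $\fD=\partial\Omega$ and evenly if $\fD=\emptyset$. The coefficients are conjugated by a reflection, so they remain in $\cm_{N_1}$. Extend them by $I$ and apply \eqref{e-torus}. Summing over $\chi$ gives
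\[
\|\nabla u\|_{r,q}\le C\big(\|f\|+\|u\|_{r,q}+T^{1/2}\|\nabla u\|_{r,q}\big).
\]
By Ehrling's lemma and $u(0)=0$, for every $\eta>0$,
\[
\|u\|_{r,q}\le\eta\|\nabla u\|_{r,q}+C_\eta T\|u'\|_{L^r(J;W^{-1,q}_\fD)}\le\eta\|\nabla u\|_{r,q}+C_\eta'T\big(\|f\|+\|\nabla u\|_{r,q}\big).
\]
Hence there is a $T_0>0$, independent of $\mu$, such that $\|u\|_{\mr^r_0}\le C\|f\|$ if $T\le T_0$.

The Laplacian has maximal regularity in this setting for all $r$ and $q$, see \cite[Example~6.6, Lemma~6.9 and Theorem~6.10]{DER}. By the method of continuity the same holds for $\mu$ on every interval of length at most $T_0$. Longer intervals are treated in finitely many steps: extend the solution already found to an element of $\mr_0^r$, and correct it on the next short interval by a solution with zero initial value. Uniqueness follows in the same steps.
\end{proof}

The range of the time exponent does not depend on the geometry.

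\begin{thm}\label{t-rough}
Let $\Omega$ and $\fD$ be as in Section~\ref{S2}, and let $\cm$ be one of $\cm_N$, $\cs_N$ and $\ce_N$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $|1-2/r|<\kappa_N$.
\item[\rm(ii)] $(r,2)$ is admissible for $\cm$.
\item[\rm(iii)] $(r,q)$ is admissible for $\cm$ for some $q$.
\end{itemize}
Suppose in addition that \cite[Assumption~5.1]{DER} holds. Then for every compact interval $\mathcal I_1$ of such $r$ there is an open interval $\mathcal I_2\ni2$ such that all pairs in $\mathcal I_1\times\mathcal I_2$ are admissible.
\end{thm}
\begin{proof}
Let $V=W^{1,2}_\fD$ and $\cb(t)=\ca(\mu(t,\cdot))+I$. By \eqref{e-cone},
\[
\|\cb(t)v\|_{V^*}^2+\|v\|_V^2\le\|\mu\nabla v\|_2^2+\|\nabla v\|_2^2+2\|v\|_2^2\le2\kappa_N^{-1}\RRe\langle\cb(t)v,v\rangle ,
\]
and the same holds for the adjoint. So \eqref{e-kappa} holds with $\kappa=\kappa_N$, and Theorem~\ref{t-forms} shows that (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Theorem~\ref{t-sharp}.

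Under the additional assumption, all pairs in some open rectangle around $(2,2)$ are admissible \cite[Theorem~7.3]{DER}. Moreover, $W^{1,q}_\fD$ and $W^{-1,q}_\fD$ form complex interpolation scales in $q$ \cite[Lemma~5.4]{DER}. We may take the rectangle to be invariant under duality. Consider its union with the segment of pairs in (ii). On this set the solution operators are consistent with that of Lions, by uniqueness for the pair $(\min(r,2),\min(q,2))$. Interpolation gives a bounded solution operator for every pair in the convex hull, taken in the coordinates $(1/r,1/q)$. Lemma~\ref{l-dual} gives uniqueness there. The convex hull contains a neighbourhood of $\mathcal I_1\times\{2\}$.
\end{proof}

\section{Examples with rapidly oscillating coefficients}\label{S6}

In this section $\Omega$ and $\fD$ are arbitrary.

\begin{thm}\label{t-sharp}
Every admissible pair for $\cs_N$ satisfies \eqref{e-region}. Every admissible pair for $\ce_N$ satisfies the first two conditions in \eqref{e-region}.
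\end{thm}

Let $\cm$ be $\cs_N$ or $\ce_N$. By a \emph{test flow} we mean a Lipschitz function $u$ together with a bounded vector field $\sigma$, both with compact support in $\R^{1+d}$, such that $\partial_tu=\dv\sigma$.

\begin{lem}\label{l-uniform}
If $(r,q)$ or $(r',q')$ is admissible for $\cm$, then there is a $C$ such that all test flows satisfy
\begin{equation}\label{e-uniform}
\|\nabla u\|_{r,q}\le C\|\dist(\sigma,\cm\nabla u)\|_{r,q}.
\end{equation}
\end{lem}
\begin{proof}
Otherwise there are test flows $(u_n,\sigma_n)$ which violate \eqref{e-uniform} with $C=n$. This is unaffected by translations and by passing to $(\rho u_n,\sigma_n)(t/\rho^2,x/\rho)$. So we may assume that the supports are disjoint subsets of $J\times\Omega$. Choose a single measurable $\mu\colon J\times\Omega\to\cm$ which minimizes $|\sigma_n-\mu\nabla u_n|$ on the $n$-th support. Then $u_n'+\ca(\mu)u_n=\dv(\sigma_n-\mu\nabla u_n)$. For large $n$ this contradicts the a priori estimate for $\mu$, which holds by assumption or by Lemma~\ref{l-dual}.
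\end{proof}

We now describe how test flows are built. Given $\xi_0,\sigma_0\in\R^d$, start with $u=\dv\psi$ and $\sigma=\partial_t\psi$, where
\[
\psi=\chi_0(t,x)\Big(t\sigma_0+\frac{(\xi_0\cdot x)\,x}{d+1}\Big)
\]
and $\chi_0$ is a fixed cut-off equal to $1$ near $[0,1]^{1+d}$. On this cube $(\nabla u,\sigma)=(\xi_0,\sigma_0)$. On any box $U\times Q$ on which $(\nabla u,\sigma)$ is constant we have two operations. Both preserve $\partial_tu=\dv\sigma$ and change nothing outside the box. In both, $\chi$ is a cut-off with values in $[0,1]$ which equals $1$ on a slightly smaller cube or box.

\medskip\noindent\emph{Splitting in time.}
Let $z\in\R^d$ and $\delta\in(0,1)$. Let $h$ be a sawtooth function which vanishes at the ends of $U$, with slope $1$ on a fraction $\delta$ of $U$ and slope $-\delta/(1-\delta)$ elsewhere. Add $h(t)\,z\cdot\nabla\chi(x)$ to $u$ and $h'(t)\chi(x)z$ to $\sigma$. Where $\chi=1$, the gradient is unchanged and $\sigma$ changes by $h'z$.

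\medskip\noindent\emph{Splitting in space.}
Let $e$ be a unit vector and $b\perp e$. Let $h$ be a periodic $C^{1,1}$-function such that $h''$ is a step function with two prescribed values and mean zero. Put $\psi=\chi(t,x)h(x\cdot e)e$. Add $\dv\psi$ to $u$, and add
\[
\partial_t\psi+\dv\big(\chi\,h'(x\cdot e)(b\otimes e-e\otimes b)\big)
\]
to $\sigma$. The last term is divergence free. Where $\chi=1$, the value $(\nabla u,\sigma)$ changes by $h''(x\cdot e)\,(e,b)$.

\medskip
Once $\chi$ is chosen, we let $h$ oscillate so fast that all terms containing a derivative of $\chi$ are bounded by $1$. Up to a set of arbitrarily small measure, the box is then a finite union of boxes on which the new values are taken in the prescribed proportions. Boxes with a common time interval are treated together, with the same sawtooth function or the same cut-off in time.

After a fixed finite number of splittings, $\nabla u$ and $\sigma$ are bounded independently of the size of the exceptional sets. These sets therefore contribute nothing to \eqref{e-uniform} in the limit, and we may compute with the exact proportions. The complement of the unit cube contributes a bounded amount as long as $\xi_0$ and $\sigma_0$ stay bounded.

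\begin{proof}[{\bf Proof of Theorem~\ref{t-sharp}}]
Up to duality, a pair outside $\cR_N$ falls under one of the three cases below. In each case we disprove \eqref{e-uniform}. We identify the plane of the first two coordinates with $\C$. Let $\delta>0$ be small, $\delta'=\delta/(1-\delta)$ and $M=\lfloor\delta^{-2}\rfloor$. Constants are independent of $\delta$.

The first two cases use a common scheme, with parameters $\rho\in(0,1)$ and $\epsilon\in\C$, where $0<|\epsilon|\le1/N$. We define a Markov chain $(y_n,\epsilon_n)$ with $\epsilon_n\in\{\epsilon,-\epsilon\}$, starting from $(1,\epsilon)$. Put
\begin{gather*}
\xi_n=(1+\epsilon_n)y_n,\qquad\zeta_n=(1-\epsilon_n)y_n,\qquad\sigma_n=\frac{y_n}{1-\rho},\\
g_n=\rho+(1-\rho)\epsilon_n,\qquad y_{n+1}=(1+\delta'g_n)y_n .
\end{gather*}
Then $\sigma_n=\delta\zeta_n+(1-\delta)\sigma_{n+1}$. Suppose that
\begin{equation}\label{e-segment}
\xi_n/y_{n+1}\ \text{ lies on the segment from }1-\epsilon\text{ to }1+\epsilon .
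\end{equation}
Then we can choose the law of $\epsilon_{n+1}$ so that $\xi_{n+1}$ has conditional mean $\xi_n$.

At step $n$ we split $(\xi_n,\sigma_n)$ in time into $(\xi_n,\zeta_n)$, with fraction $\delta$, and $(\xi_n,\sigma_{n+1})$. We keep the first value. The second is split in space, with $b=0$, into the two values of $(\xi_{n+1},\sigma_{n+1})$. After $M$ steps, the spatial distribution of $(\nabla u,\sigma)$ in the unit cube is that of $(\xi_n,\zeta_n)$ on a set of times of measure $\delta(1-\delta)^n$, for each $n<M$. At the remaining times it is that of $(\xi_M,\sigma_M)$.

By Lemma~\ref{l-matrix} we have $\zeta_n\in\cs_N\xi_n$, and also $\zeta_n\in\ce_N\xi_n$ if $\epsilon$ is imaginary. So \eqref{e-uniform} would imply
\[
\delta\sum_{n<M}a_n\le C(1+a_M),\qquad\text{where }a_n=(1-\delta)^n\big(\E|y_n|^q\big)^{r/q}.
\]
Since $\delta M\to\infty$, this is false for small $\delta$ if
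\begin{equation}\label{e-an}
C^{-1}\le a_n\le C\qquad(n\le M).
\end{equation}

\medskip\noindent\emph{Case 1: $r-1\ge N^2$, for both classes.}
Let $k=(r-1)^{-1/2}$ and $\epsilon=ik$. By the implicit function theorem there is a $\rho=1/r+O(\delta)$ with
\[
(1-\rho)k^2-\rho=\delta'\big(\rho^2+(1-\rho)^2k^2\big).
\]
This equation says that $\xi_n/y_{n+1}=(1+\epsilon_n)/(1+\delta'g_n)$ has real part $1$. Its modulus is less than $|1+ik|$, so \eqref{e-segment} holds. Moreover, $|y_n|$ is deterministic and equals $(1+\delta/r+O(\delta^2))^n$. This gives \eqref{e-an} for every $q$.

\medskip\noindent\emph{Case 2: $r>q>2$ and $(r-1)(q-1)\ge N^2$, for $\cs_N$.}
Let $\rho=1/r$ and $\epsilon=((r-1)(q-1))^{-1/2}$. Since $(r-1)\epsilon>1$, the number $g_n$ has the sign of $\epsilon_n$. So $y_n>0$ and \eqref{e-segment} holds for small $\delta$. Put
\[
V_n=y_n^{q-1}\xi_n-\Big(1-\frac{r'}q\Big)y_n^q=\Big(\frac{r'}q+\epsilon_n\Big)y_n^q .
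\]
We have $r'/q>\epsilon$, because $r^2/(r-1)>q^2/(q-1)$. So $V_n$ is comparable to $y_n^q$. The conditional mean of $V_{n+1}$ is
\begin{align*}
y_{n+1}^{q-1}\xi_n-\Big(1-\frac{r'}q\Big)y_{n+1}^q
&=V_n+\delta g_n\big(r'-1+(q-1)\epsilon_n\big)y_n^q+O(\delta^2)y_n^q\\
&=\Big(1+\frac qr\,\delta+O(\delta^2)\Big)V_n ,
\end{align*}
where the last step uses $(r-1)(q-1)\epsilon_n^2=1$. This gives \eqref{e-an}.

\medskip\noindent\emph{Case 3: $q-1\ge N$, for both classes.}
Here a staircase laminate in space suffices, as in \cite{AFS}. We use the values $(\nabla u,\sigma)=(\xi,\overline\xi)$ with $\xi\in\C$. Since $1+i\perp1-i$, we may split $\xi$ in the directions $1\pm i$. Let $k=1/(q-1)$. For $a>0$, split
\begin{align*}
a\quad&\text{into}\quad\frac{1-ik}{1+k}\,a\quad\text{and}\quad(1+\delta+i\delta)a,\\
(1+\delta+i\delta)a\quad&\text{into}\quad\frac{1+ik}{1+k}\,(1+2\delta)a\quad\text{and}\quad(1+2\delta)a .
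\end{align*}
In each line the first value has proportion $q\delta+O(\delta^2)$, and it satisfies $\overline\xi\in\cm\xi$ by Lemma~\ref{l-matrix}. Start with $a=1$ and repeat the two splittings $M$ times on the remaining real value. After $n\le M$ rounds this value is $(1+2\delta)^n$, and its proportion is comparable to $(1+2\delta)^{-qn}$. So $\E|\xi|^q\ge C^{-1}\delta M$, whereas $\E\dist(\overline\xi,\cm\xi)^q\le C$. This contradicts \eqref{e-uniform} for every $r$.
\end{proof}

\section{Concluding remarks}

\begin{rem}
Theorem~\ref{t-forms} is sharp, and it fails at both endpoints. For $\kappa=c_\bullet/c^\bullet$ this follows from Theorem~\ref{t-rough} for $\ce_N$. For symmetric forms and $\kappa=2\sqrt{c_\bullet c^\bullet}/(c_\bullet+c^\bullet)$ it follows from the same theorem for $\cs_N$. This answers the question in \cite[Remark~4.4]{DER}. It also shows that the failure of maximal $L^r$-regularity found in \cite{BMV} already occurs for real symmetric coefficients.
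\end{rem}

\begin{rem}
The proof of sufficiency in Theorem~\ref{t-main} does not use $d\ge2$. For $d=1$ and $r=q$ it gives solvability on a bounded interval whenever $|1-2/q|<\sqrt{c_\bullet/c^\bullet}$. So the exponents in the counterexamples of \cite{DL} are the exact endpoints there.
\end{rem}

\begin{rem}
Two questions are not settled here. For $\ce_N$ we do not decide the pairs which satisfy the first two conditions in \eqref{e-region} but not the third, since the matrices in Case 2 do not belong to $\ce_N$. On rough domains we determine the range of $r$, but not that of $q$, which depends on the geometry even for the Laplacian.
\end{rem}

\end{document}
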